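\documentclass[oneside,notitlepage,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumerate,hyperref}
\theoremstyle{plain}
\newtheorem{master}{Master}[section]
\newtheorem{prop}[master]{Proposition}
\newtheorem{thm}[master]{Theorem}
\newtheorem{fact}[master]{Fact}
\newtheorem{lem}[master]{Lemma}
\newtheorem{cor}[master]{Corollary}
\newtheorem{question}[master]{Question}
\theoremstyle{definition}
\newtheorem{defin}[master]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[master]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ur}{\mathbb{U}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Cube}{\mathcal{Q}}
\newcommand{\acts}{\curvearrowright}

\begin{document}
\title[Universal actions from cubes]{Universal actions of locally finite groups from permutations of coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
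We give a short elementary proof of Doucha's theorem that one isometric action of Hall's group on the Urysohn space contains every isometric action of a countable locally finite group on a separable metric space. The action is the completion of a tower of finite cubes, on which symmetric groups act by permuting coordinates. A counting lemma takes the place of amalgamated free products, path metrics and residual finiteness, and a rounding formula takes the place of the approximation argument.
\end{abstract}
\maketitle

\section*{Introduction}
Hall \cite{Ha} obtained his universal locally finite group by iterating Cayley's embedding of a finite group into a symmetric group. The construction works because two free actions of a finite group on the same finite set are conjugate. Metric spaces have their own version of Cayley's embedding, namely Fr\'echet's embedding into a cube with the maximum metric. In this paper we iterate the two embeddings together. This gives a short proof of the following result.

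\begin{thm}[Doucha \cite{Do}]\label{intro_main}
Hall's group $G$ has an isometric action on the Urysohn space $\Ur$ with the following property. Whenever a countable locally finite group $H$ acts by isometries on a separable metric space $Z$, there are a monomorphism $\phi:H\to G$ and an isometric embedding $\Psi:Z\to\Ur$ such that $\Psi(h\cdot z)=\phi(h)\cdot\Psi(z)$ for all $h\in H$ and $z\in Z$.
\end{thm}

The proof in \cite{Do} amalgamates two free actions into an action of an amalgamated free product, by an analysis of paths in a weighted graph. It makes the amalgam finite using Baumslag's residual finiteness theorem \cite{Ba}, and takes a Fra\"iss\'e limit. Real distances and non-free actions are then reached through two approximation lemmas, one of which needs a second analysis of paths. Etedadialiabadi, Gao, Le Ma\^itre and Melleray \cite{EGLM} later proved the amalgamation property without assuming freeness. Their argument also passes through amalgamated free products, and rests on theorems of Ribes and Zalesski\u{\i} \cite{RiZa} and of Rosendal \cite{Ro}.

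We need none of these tools. We embed a finite metric space into a cube by taking as coordinates \emph{all} its $1$-Lipschitz functions with values in a fixed finite set, each repeated a suitable number of times. The one point that requires an idea is that these multiplicities can be chosen compatibly with restriction to subspaces (Lemma \ref{lem_mult}). They are the solution of a triangular system of linear equations. Once they are available, Hall's conjugacy argument applies to actions almost unchanged. The passage from rational to real distances is then made by a single formula (Lemma \ref{lem_round}).

The only results we quote are the standard characterizations of Hall's group and of the Urysohn space. They serve to recognize the group and the space once these are built. As by-products we recover, for rational distances, the amalgamation theorem of \cite{EGLM} and Solecki's theorem \cite{So} on extending partial isometries.

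\section{Preliminaries}
We write $\Nat=\{1,2,\ldots\}$. Groups act on metric spaces by isometries, and the empty metric space is allowed. An \emph{embedding} of an action $C\acts Z$ into an action $B\acts Y$ is a pair $(\phi,\psi)$, where $\phi:C\to B$ is a monomorphism, $\psi:Z\to Y$ is an isometric embedding, and $\psi(c\cdot z)=\phi(c)\cdot\psi(z)$ for all $c\in C$ and $z\in Z$. If both maps are inclusions, we speak of a \emph{subaction}. The \emph{conjugate} of $(\phi,\psi)$ by $\sigma\in B$ is the embedding given by $c\mapsto\sigma\phi(c)\sigma^{-1}$ and $z\mapsto\sigma\cdot\psi(z)$.

A metric space is \emph{rational} if all its distances are. A \emph{finite rational action} is an action of a finite group on a finite rational metric space.

\begin{fact}[\cite{Ha}; see also Section 3.1 of \cite{EGLM}]\label{fact_Hall}
Let $G$ be a countable locally finite group. Suppose that for all finite groups $C\leq B$, every monomorphism $C\to G$ extends to a monomorphism $B\to G$. Then $G$ is isomorphic to Hall's group.
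\end{fact}

\begin{fact}[\cite{Ur}]\label{fact_Ur}
Let $X$ be a countable rational metric space. Suppose that for all finite rational metric spaces $Z\subseteq Y$, every isometric embedding $Z\to X$ extends to an isometric embedding $Y\to X$. Then the completion of $X$ is isometric to $\Ur$.
\end{fact}

\section{Universal actions}
\subsection{Regular embeddings into cubes}
In this subsection we fix an integer $N\geq 2$ and put $R=\{0,\frac1N,\frac2N,\ldots,N\}$.

\begin{defin}
A metric space $Y$ is \emph{$N$-small} if it has fewer than $N$ points and all its distances lie in $R$. In that case $L(Y)$ denotes the set of all $1$-Lipschitz functions $Y\to R$. An action $B\acts Y$ is \emph{$N$-small} if $Y$ is $N$-small and $B$ is finite of order dividing $N$.
\end{defin}

A subaction of an $N$-small action is again $N$-small.

\begin{lem}\label{lem_mult}
There are positive integers $m_Y(f)$, defined for all $N$-small spaces $Y$ and all $f\in L(Y)$, such that
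\begin{equation}\label{eq_mult}
m_Z(f)=\sum_{g\in L(Y),\ g\circ\iota=f} m_Y(g)
\end{equation}
for every isometric embedding $\iota:Z\to Y$ of $N$-small spaces and every $f\in L(Z)$.
\end{lem}

The idea is to prescribe the sums $\sum_{g\geq f}m_Y(g)$ instead of the multiplicities themselves, and to make them depend only on the heights of the peaks of $f$.

\begin{proof}
Put $M=N^2$. After multiplying all distances and values by $N$, we may assume that they lie in $\{0,1,\ldots,M\}$. Partially order the set $P(Y)=Y\times\{1,\ldots,M\}$ by
$$(x,i)\preceq(y,j)\quad\text{if and only if}\quad d(x,y)\leq j-i.$$
Call $j$ the \emph{height} of $(y,j)$. A strictly larger element has strictly larger height. A \emph{down-set} is a subset of $P(Y)$ that is closed downwards.

Every down-set has the form $\{(y,j):j\leq f(y)\}$ for a unique function $f:Y\to\{0,\ldots,M\}$. Since the distances are integers, a set of this form is a down-set exactly when $f(x)\geq f(y)-d(x,y)$ for all $x,y$. We may therefore identify $L(Y)$ with the family of down-sets of $P(Y)$. Restriction to a subspace $Z$ becomes intersection with $P(Z)$. Below, $D$, $D'$ and $E$ denote down-sets.

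Define
$$r(D)=\sum_{(y,j)\text{ maximal in }D}N^j.$$
There is at most one maximal element over each point of $Y$. So the sum has fewer than $N$ terms, and $r(D)<T$, where $T=N^{M+1}$. We claim that
\begin{equation}\label{eq_rank}
D\subsetneq E\quad\text{implies}\quad r(D)<r(E).
\end{equation}
Indeed, take $(y,j)\in E\setminus D$ of greatest height. Then $D$ and $E$ have the same elements of height greater than $j$. Hence $(y,j)$ is maximal in $E$, and so is every maximal element of $D$ of height at least $j$. The other maximal elements of $D$ contribute less than $N\cdot N^{j-1}$ to $r(D)$, while $(y,j)$ contributes $N^j$ to $r(E)$. This proves \eqref{eq_rank}.

Let $K=2^{MN}$, which exceeds the number of subsets of $P(Y)$. The equations
\begin{equation}\label{eq_system}
\sum_{E\supseteq D}m_Y(E)=K^{T-r(D)}\qquad(D\in L(Y))
\end{equation}
determine integers $m_Y(D)$ uniquely, by recursion from larger down-sets to smaller ones. These integers are positive, by induction in the same order. Indeed, suppose that $m_Y(E)>0$ for all $E\supsetneq D$. By \eqref{eq_system} and \eqref{eq_rank}, each such $E$ satisfies $m_Y(E)\leq K^{T-r(E)}\leq K^{T-r(D)-1}$. There are fewer than $K$ of them, so $m_Y(D)>0$.

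It remains to check \eqref{eq_mult}. The construction is invariant under isometries, so we may assume that $\iota$ is an inclusion. For $D\in L(Z)$, let $m'(D)$ be the sum of $m_Y(E)$ over all $E\in L(Y)$ with $E\cap P(Z)=D$. Let $\widehat D$ be the down-set of $P(Y)$ generated by $D$. It has the same maximal elements as $D$, and a down-set of $P(Y)$ contains $D$ if and only if it contains $\widehat D$. Therefore
$$\sum_{D'\in L(Z),\ D'\supseteq D}m'(D')=\sum_{E\in L(Y),\ E\supseteq\widehat D}m_Y(E)=K^{T-r(\widehat D)}=K^{T-r(D)}.$$
Thus $m'$ solves the system \eqref{eq_system} for $Z$, and so $m'=m_Z$.
\end{proof}

\begin{remark}
Up to reversal, $\preceq$ is the usual order on formal balls (see \cite{EdHe}), and $\widehat D$ corresponds to the least non-negative Lipschitz extension, as in the McShane--Whitney formula. The function $r$ encodes the multiset ordering of \cite{DeMa}.
\end{remark}

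Taking $Z=\emptyset$ in \eqref{eq_mult} shows that $\sum_{f\in L(Y)}m_Y(f)$ is the same positive integer for all $N$-small $Y$. Fix a set $S$ with
$$|S|=N\sum_{f\in L(Y)}m_Y(f).$$
Give the cube $R^S$ the maximum metric, and let $\Sym(S)$ act on it by $(\sigma\cdot u)(s)=u(\sigma^{-1}s)$. We denote this finite rational action by $\Cube_N$.

Let $B\acts Y$ be $N$-small. Then $B$ acts on $L(Y)$ by $(b\cdot f)(y)=f(b^{-1}\cdot y)$. A map $\psi:Y\to R^S$ is given by its coordinates $\psi_s:Y\to R$, $s\in S$, which belong to $L(Y)$ if $\psi$ is isometric. It is equivariant with respect to a homomorphism $\phi:B\to\Sym(S)$ if and only if
\begin{equation}\label{eq_equiv}
\psi_{\phi(b)s}=b\cdot\psi_s\qquad(b\in B,\ s\in S).
\end{equation}

\begin{defin}
An embedding $(\phi,\psi)$ of an $N$-small action $B\acts Y$ into $\Cube_N$ is \emph{regular} if $B$ acts freely on $S$ through $\phi$, and every $f\in L(Y)$ equals $\psi_s$ for exactly $Nm_Y(f)$ elements $s\in S$.
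\end{defin}

\begin{prop}\label{prop_regular}
Let $B\acts Y$ be an $N$-small action.
\begin{enumerate}[\upshape(a)]
\item It has a regular embedding into $\Cube_N$.
\item An embedding of $C\acts Z$ into $B\acts Y$, followed by a regular embedding of $B\acts Y$, is regular.
\item Any two regular embeddings of $B\acts Y$ are conjugate.
\item Every regular embedding of a subaction of $B\acts Y$ extends to an embedding of $B\acts Y$ into $\Cube_N$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) As $|B|$ divides $N$, the group $B$ acts freely on some $N$-element set $V$. Identify $S$ with the set
$$\{(f,k,v):f\in L(Y),\ 1\leq k\leq m_Y(f),\ v\in V\},$$
which has the same size, and put
$$\phi(b)(f,k,v)=(b\cdot f,k,b\cdot v),\qquad \psi_{(f,k,v)}=f.$$
Applying \eqref{eq_mult} to the isometry $y\mapsto b\cdot y$ gives $m_Y(b\cdot f)=m_Y(f)$, so $\phi$ is well defined. This action on $S$ is free, and in particular $\phi$ is injective. Condition \eqref{eq_equiv} holds, and each $f$ occurs $Nm_Y(f)$ times. Finally, $\psi$ is isometric, since its coordinates are $1$-Lipschitz and include all the functions $d(y,\cdot)$, $y\in Y$.

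(b) Freeness passes to subgroups, and the multiplicities are correct by \eqref{eq_mult}.

(c) Let $(\phi,\psi)$ and $(\phi',\psi')$ be regular. We need $\sigma\in\Sym(S)$ with
\begin{equation}\label{eq_conj}
\sigma(\phi(b)s)=\phi'(b)\sigma(s)\quad\text{and}\quad\psi'_{\sigma(s)}=\psi_s
\end{equation}
for all $b$ and $s$. We build it one orbit at a time. Suppose that an injection $\sigma$ satisfying \eqref{eq_conj} is defined on a $\phi(B)$-invariant set $U\subsetneq S$, and pick $s\notin U$. The function $\psi_s$ occurs equally often among the coordinates of $\psi$ and of $\psi'$, and $\sigma$ matches its occurrences in $U$ with those in $\sigma(U)$. So there is $s'\notin\sigma(U)$ with $\psi'_{s'}=\psi_s$. Put $\sigma(\phi(b)s)=\phi'(b)s'$ for $b\in B$. By freeness this is a bijection between two orbits not used before, and by \eqref{eq_equiv} the enlarged map still satisfies \eqref{eq_conj}.

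(d) Take a regular embedding of $B\acts Y$. By (b), its restriction to the subaction is regular. By (c), some $\sigma$ conjugates this restriction to the given embedding. Conjugate the whole embedding by $\sigma$.
\end{proof}

\begin{remark}
For $Y=\emptyset$, this is the classical argument behind Hall's construction \cite{Ha} and Neumann's amalgamation of finite groups \cite{Ne}.
\end{remark}

\subsection{Proof of the main theorem}
As in \cite{Do}, the universal action will be the completion of a countable rational action with an extension property. Here that action is a tower of cubes.

Let $G_1\acts X_1$ be the action of the trivial group on the empty space. Given a finite rational action $G_n\acts X_n$, choose a multiple $N_n\geq2$ of $n!$ for which it is $N_n$-small. Let $G_{n+1}\acts X_{n+1}$ be $\Cube_{N_n}$, and regard $G_n\acts X_n$ as a subaction of it by means of a regular embedding. Put
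$$G=\bigcup_n G_n,\qquad X=\bigcup_n X_n.$$
Then $G$ is a countable locally finite group acting on the countable rational metric space $X$. Note that any given finite rational action is $N_n$-small for all large $n$.

\begin{prop}[The extension property]\label{prop_ext}
Let $C\acts Z$ be a subaction of a finite rational action $B\acts Y$. Every embedding of $C\acts Z$ into $G\acts X$ extends to an embedding of $B\acts Y$ into $G\acts X$.
\end{prop}

\begin{proof}
Take $n$ so large that $G_n\acts X_n$ contains the image of the embedding and $B\acts Y$ is $N_n$-small. Viewed as an embedding into $G_{n+1}\acts X_{n+1}$, the given embedding is regular by Proposition \ref{prop_regular}(b). So it extends by Proposition \ref{prop_regular}(d).
\end{proof}

The action of $G$ extends to the completion $\overline X$ of $X$. Theorem \ref{intro_main} now takes the following form.

\begin{thm}\label{thm_main}
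Every action of a countable locally finite group on a separable metric space embeds into $G\acts\overline X$. Moreover, $G$ is isomorphic to Hall's group and $\overline X$ is isometric to $\Ur$.
\end{thm}

To deal with irrational distances, we replace each point by a Cauchy sequence in a rational space.

\begin{lem}\label{lem_round}
Let a group $H$ act on a metric space $(Z,d)$, and on the set $Z\times\Nat$ by $h\cdot(x,i)=(h\cdot x,i)$. There is an $H$-invariant rational metric $\rho$ on $Z\times\Nat$ such that, for all $x,y\in Z$ and $i,j\in\Nat$,
\begin{equation}\label{eq_round}
d(x,y)\leq\rho((x,i),(y,j))\leq d(x,y)+\frac1i+\frac1j.
\end{equation}
\end{lem}

\begin{proof}
Let $\rho$ vanish on the diagonal. For distinct points $p=(x,i)$ and $q=(y,j)$ with $i\leq j$, put
$$\rho(p,q)=\rho(q,p)=\frac1i+\frac{\lceil j\,d(x,y)\rceil}{j}.$$
This is rational, positive and $H$-invariant. For $p\neq q$, whatever the order of $i$ and $j$, we have
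$$d(x,y)+\max\Big\{\frac1i,\frac1j\Big\}\leq\rho(p,q)\leq d(x,y)+\frac1i+\frac1j.$$
This gives \eqref{eq_round}. It also gives the triangle inequality: if $p=(x,i)$, $q=(y,j)$ and $t=(z,k)$ are pairwise distinct, then
\[\rho(p,t)\leq\Big(d(x,y)+\frac1i\Big)+\Big(d(y,z)+\frac1k\Big)\leq\rho(p,q)+\rho(q,t).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Let a countable locally finite group $H$ act on a separable metric space $Z$. As $H$ is countable, there is a countable dense $H$-invariant set $Z'\subseteq Z$. Give $Y=Z'\times\Nat$ the metric of Lemma \ref{lem_round}.

Write $H$ as an increasing union of finite subgroups $H_n$, and $Y$ as an increasing union of finite sets $F_n$, with $H_1$ trivial and $F_1$ empty. Then $H\acts Y$ is the increasing union of the finite rational actions $H_n\acts H_n\cdot F_n$. Applying Proposition \ref{prop_ext} along this chain, we obtain an embedding $(\phi,\psi)$ of $H\acts Y$ into $G\acts X$.

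By \eqref{eq_round}, for every $x\in Z'$ the sequence $(\psi(x,i))_i$ is Cauchy. Let $\Psi(x)\in\overline X$ be its limit. For $x,y\in Z'$ and $h\in H$ we have
\begin{gather*}
d(\Psi(x),\Psi(y))=\lim_i\rho((x,i),(y,i))=d(x,y),\\
\Psi(h\cdot x)=\lim_i\phi(h)\cdot\psi(x,i)=\phi(h)\cdot\Psi(x).
\end{gather*}
Since $\overline X$ is complete, $\Psi$ extends to an isometric embedding of $Z$, which is equivariant by continuity. Thus $(\phi,\Psi)$ embeds $H\acts Z$ into $G\acts\overline X$.

Finally, we recognize the group and the space as in \cite{EGLM}. For actions on the empty space, Proposition \ref{prop_ext} is the hypothesis of Fact \ref{fact_Hall}. For actions of the trivial group, it is the hypothesis of Fact \ref{fact_Ur}. Hence $G$ is Hall's group and $\overline X$ is the Urysohn space.
\end{proof}

\section{Further consequences and a question}
Two known results follow directly from Proposition \ref{prop_regular}. The first is due to Doucha \cite{Do} for pointed free actions, and to Etedadialiabadi, Gao, Le Ma\^itre and Melleray \cite{EGLM} in general.

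\begin{cor}
Any two finite rational actions with a common subaction have embeddings into a third finite rational action that agree on the subaction.
\end{cor}

\begin{proof}
Choose $N$ for which both actions are $N$-small, and embed the first regularly into $\Cube_N$. By Proposition \ref{prop_regular}(b) and (d), the restriction of this embedding to the subaction extends to the second action.
\end{proof}

The second is the rational case of Solecki's theorem \cite{So}, announced also by Vershik \cite{Ve}, with a cube as the extension.

\begin{cor}\label{cor_eppa}
Every finite rational metric space $Y$ embeds isometrically into a finite cube $R^S$ so that each isometry between two subsets of $Y$ is induced by a permutation of the coordinates.
\end{cor}

\begin{proof}
Let the trivial group act on $Y$, and let $\psi$ be a regular embedding for a suitable $N$. If $Z\subseteq Y$ and $\iota:Z\to Y$ is isometric, then $\psi\upharpoonright Z$ and $\psi\circ\iota$ are conjugate by Proposition \ref{prop_regular}(b) and (c).
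\end{proof}

\begin{remark}
The idea of equalizing counts, so that partial symmetries come from permutations of an auxiliary set, goes back to the proofs of Hrushovski \cite{Hr} and of Herwig and Lascar \cite{HeLa} that partial automorphisms of finite graphs extend. Lemma \ref{lem_mult} is a metric version of that idea. Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il \cite{HKN} gave a different elementary proof of Solecki's theorem. They apply the Herwig--Lascar construction to edge-labelled graphs, eliminate the non-metric cycles, and pass to a path metric. Vershik \cite{Ve} announced a proof in the spirit of Hrushovski's. It is reported as unpublished in \cite{HKN}, and we have not been able to compare it with ours.
\end{remark}

We made no effort to keep the multiplicities in Lemma \ref{lem_mult} low, and the resulting cubes are very large.

\begin{question}
Let $Y$ have $n$ points and integer distances bounded by $M$. How small can $|S|$ be in Corollary \ref{cor_eppa}, in terms of $n$ and $M$?
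\end{question}

\end{document}
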